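# Absence of quasiparticle bands over the random vacuum state: exact results for the one-electron Kondo lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one conduction electron in a Kondo lattice whose local moments are in the random vacuum state. A variational calculation for this system gave two doublet bands and a quadruplet band, some with large masses. We prove that the exact theory has no bands, for any nonzero exchange coupling and any local spin. For finite-range hopping in dimension $d\ge2$, the momenta that carry an eigenstate form a meagre set, there is no flat band, and at almost every momentum any eigenstate has zero group velocity. The nearest-neighbour chain has no eigenstate at any momentum. The spectrum is the same set in all sectors of momentum and total spin.

## I. INTRODUCTION

Heavy-fermion compounds behave at low temperature as Fermi liquids whose carriers are far heavier than band electrons [1]. The Kondo lattice model attributes this to exchange between conduction electrons and local moments. Whether that exchange produces sharp quasiparticles is a nontrivial question even for one electron.

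The exact one-electron results concern ordered backgrounds. Shastry and Mattis solved the polaron of the saturated ferromagnet [2], and Sigrist, Tsunetsugu and Ueda proved that the ground state is ferromagnetic [3]. For thermally disordered spins, the coherent potential approximation [4] and low-temperature expansions [5] give damped excitations.

Prats and López-Aguilar [6] described completely disordered moments by a *random vacuum state*, on which the spin operators create fluctuations. They concluded from the atomic limit that the one-electron spectrum consists of two $s=1/2$ bands and one $s=3/2$ band. They calculated these bands by minimizing the energy variance among states with at most one fluctuation.

The closest rigorous work known to us treats commuting random potentials. Duerinckx and Shirley [7] introduced the corresponding fixed-momentum operators, studied their spectra, and conjectured that weak disorder turns Bloch waves into resonances. Their decay estimates concern weak coupling and kinetic times. We know of no earlier theorem that excludes bands for quantum spins at a fixed nonzero coupling.

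In this article we settle the existence of bands in the Hilbert space of Ref. [6], without expansion or truncation. A packet in an exact band carries its fluctuations with it, so it leaves every spin as it found it. The exchange torque must therefore vanish between band states of equal energy. For commuting spins this is close to a contradiction. For quantum spins it is not, because the band states might all lie in a proper subspace, such as the local singlets, on which the torque has no matrix elements. Our main step shows that solutions confined to such a subspace at every site are too few to form a constant-energy surface.

This step is a noncommutative analogue of the lattice Rellich theorem [8]. It borrows the boundary counting of Delyon and Souillard [9], the use of extreme hopping terms in the theory of Fermi varieties [10], and the idea of nonexpansive directions [11]. Our argument for the chain is in the spirit of Kotani theory [12].

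Section II describes the representation and Section III its symmetries. Section IV states and derives the results. The dimension count is carried out in the Appendix.

## II. THE RANDOM VACUUM STATE AS A TRACE

We label the sites of a Bravais lattice by $\mathbb Z^d$ and place a spin $S\ge1/2$ on each. Let $\mathcal A_0$ be the algebra of local spin operators and $\tau$ its normalized trace. Let $L^2$ be the completion of $\mathcal A_0$ in the product $\langle a,b\rangle=\tau(a^\dagger b)$, with the spins acting by left multiplication. For $S=1/2$, the products of $\sqrt2S_x^\pm$ and $2S^z_x$ over distinct sites form an orthonormal basis. Thus $L^2$ is the space of Ref. [6], and the identity operator is the vacuum.

Including the electron spin $\mathbf S_e$, we put $\mathfrak h=\mathbb C^2\otimes L^2$. A one-electron state is a square-summable function $\Psi:\mathbb Z^d\to\mathfrak h$, and

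$$
(H\Psi)(x)=\sum_\delta h_\delta\Psi(x+\delta)+V_x\Psi(x),\qquad V_x=J\,\mathbf S_e\cdot\mathbf S_x. \tag{1}
$$

Throughout, $J\ne0$, $h_0=0$ and $h_{-\delta}=h_\delta^*$. The vectors $\delta$ with $h_\delta\neq0$ are finite in number and span $\mathbb R^d$. By a *solution* we mean any function satisfying $H\Psi=E\Psi$ site by site, with no condition at infinity.

Let $\mathcal A$ be the weak closure of $\mathcal A_0$. Multiplication on the *right* by $\mathcal A$ commutes with $H$. A closed subspace of $\mathfrak h^n$ invariant under right multiplication is called a *module*. Its projection is a matrix with entries in $\mathcal A$, and its von Neumann dimension is the sum of $\tau$ over the diagonal entries. In particular $\dim\mathfrak h=2$. We use three standard properties [13]:

- **D1.** Dimension is monotone, additive on orthogonal sums, continuous under decreasing limits, and zero only for the zero module.
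- **D2.** If a bounded map $f$ on a module $\mathcal X$ commutes with right multiplication, then $\dim\mathcal X=\dim\ker f+\dim\overline{f\mathcal X}$.
- **D3.** The module generated by $\xi_1,\dots,\xi_n$ has dimension $n-\dim\mathcal R$. Here $\mathcal R\subset(L^2)^n$ is the closure of the set of relations $\sum_i\xi_ia_i=0$ with $a_i\in\mathcal A$.

## III. MOMENTUM AND SPIN SECTORS

### A. Translations

The shift $\mathbf S_y\mapsto\mathbf S_{y+x}$ defines a unitary $T_x$ on $L^2$, which preserves dimensions. The translations of the whole system are $(\mathcal T_y\Psi)(x)=T_y\Psi(x-y)$. The Bloch wave $e^{ik\cdot x}T_x\psi$ is a solution exactly when $\psi\in\mathfrak h$ is an eigenvector of

$$
H(k)=\sum_\delta h_\delta e^{ik\cdot\delta}T_\delta+V_0. \tag{2}
$$

By Parseval's identity, $H$ is the direct integral of the $H(k)$ over the Brillouin zone. A band in the sense of Ref. [6] is a family of eigenvectors of these operators.

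The shifts are mixing. If $a$ is a product of two elements of $L^2$ and $b\in\mathcal A$, then

$$
\tau\big((T_xa)\,b\big)\to\tau(a)\tau(b)\qquad(|x|\to\infty). \tag{3}
$$

This is clear for local operators. The general case follows by approximating first $a$ in trace norm and then $b$ in $L^2$.

### B. Rotations

A rotation $R\in SU(2)$ acts on $\mathfrak h$ by a unitary $U_R$, which rotates the electron spinor and conjugates the local spins. It commutes with $T_x$ and $H(k)$. Since $U_{-1}=-1$, every multiplet has half-odd-integer spin.

Let $q\neq0$ be the projection onto a rotation-invariant module in $\mathfrak h$, and put $q_x=T_xqT_{-x}$. Applying $\tau$ to the entries of $q$ gives a nonzero positive $2\times2$ matrix that commutes with rotations, hence a scalar $c>0$. Equation (3) then gives

$$
\langle\varphi,q_x\varphi'\rangle\to c\,\langle\varphi,\varphi'\rangle\qquad(|x|\to\infty) \tag{4}
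$$

for all $\varphi,\varphi'\in\mathfrak h$.

We shall also need the torque $W^a=[V_0,S_0^a]=-iJ(\mathbf S_e\times\mathbf S_0)^a$. It is a vector operator, and its components have no common kernel, because

$$
\sum_aW^{a\dagger}W^a=\frac{J^2}{2}\big[S(S+1)-\mathbf S_e\cdot\mathbf S_0\big]>0. \tag{5}
$$

## IV. SPECTRUM WITH ONE CONDUCTION ELECTRON

Let $\mathcal E$ be the set of momenta at which $H(k)$ has an eigenvalue. The following results hold for every $J\neq0$ and every $S$.

1. **Flat bands ($d\ge2$).** No number is an eigenvalue of $H(k)$ on a set of $k$ of positive measure.
2. **Propagating bands ($d\ge2$).** For almost every $k$, every eigenvector $\psi$ of $H(k)$ has zero group velocity: $\langle\psi,\nabla_kH(k)\psi\rangle=0$.
3. **Exceptional momenta ($d\ge2$).** The set $\mathcal E$ is meagre, being a countable union of closed sets without interior. Moreover, a real-analytic function $e(k)$ can be an eigenvalue of $H(k)$ only on a set of measure zero.
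4. **The chain.** For $d=1$ with nearest-neighbour hopping, $\mathcal E$ is empty.
5. **The spectrum (any $d$).** For every $k$ and every $s=\frac12,\frac32,\dots$, the spectrum of $H(k)$ in the sector of spin $s$ equals the spectrum $\sigma(H)$ of $H$. It contains the interval swept by $\varepsilon_k+JS/2$, where $\varepsilon_k=\sum_\delta h_\delta e^{ik\cdot\delta}$.

For $k\notin\mathcal E$ the electron Green function therefore has no pole on the real axis. By Wiener's theorem, the time-averaged probability that a bare electron of momentum $k$ remains bare tends to zero.

### A. Eigenvalue branches

No regularity of the eigenvalues is assumed, so we first organize them into branches. Take a sequence $\varphi_n$ dense in the unit sphere of $\mathfrak h$. Let $\mathcal E_n$ be the set of $k$ at which the spectral measure of $H(k)$ in $\varphi_n$ has an atom of mass at least $3/4$. This atom is unique, and we call its position $E_n(k)$. The measure is weakly continuous in $k$, so $\mathcal E_n$ is closed and $E_n$ is continuous on it.

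Let $\psi_n(k)$ be the normalized projection of $\varphi_n$ onto that eigenspace. It is measurable in $k$, since the projection equals

$$
\lim_{\eta\to0}\,-i\eta\,[H(k)-E_n(k)-i\eta]^{-1}\varphi_n .
$$

Every normalized eigenvector of $H(k)$ is a limit of vectors $\psi_n(k)$ with the same eigenvalue. In particular $\mathcal E=\bigcup_n\mathcal E_n$.

Fix $n$ and drop the index. For $k,k'\in\mathcal E_n$,

$$
[E(k')-E(k)]\,\langle\psi(k'),\psi(k)\rangle=\langle\psi(k'),[H(k')-H(k)]\psi(k)\rangle. \tag{6}
$$

The overlap on the left has modulus at least $3/4-1/4$, so $E$ is Lipschitz. By Lusin's theorem, $\mathcal E_n$ is exhausted up to a null set by compact sets $\Omega$ on which $\psi$ is continuous. On each of them Eq. (6) gives, uniformly,

$$
E(k')-E(k)=v(k)\cdot(k'-k)+o(|k'-k|),\qquad v=\langle\psi,\nabla_kH\,\psi\rangle. \tag{7}
$$

### B. A propagating band exerts no torque

Suppose that result 2 is false. Then for some $n$ a component of $v$, say $v_1$, is nonzero on a set of positive measure. Write $\kappa=(k_2,\dots,k_d)$. By Eq. (7), we can choose a small $\Omega$ of positive measure on which $k\mapsto(E(k),\kappa)$ is bi-Lipschitz. We use $(E,\kappa)$ as coordinates on $\Omega$. The measures $dk$ and $dE\,d\kappa$ are then bounded multiples of each other.

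For a bounded measurable function $g$ and a rotation $R$, form the packet

$$
\Xi(x,t)=\int_\Omega g(E,\kappa)\,e^{ik\cdot x-iEt}\,T_xU_R\psi(E,\kappa)\,dE\,d\kappa. \tag{8}
$$

It is square summable and satisfies $i\partial_t\Xi=H\Xi$. Let $\Xi'$ be a second packet, with amplitude $g'$ and $R=1$.

For $B=S_0^a$ we claim that

$$
\|B\,\Xi(t)-\Xi(t)B\|\to0\qquad(t\to\pm\infty). \tag{9}
$$

By Parseval's identity, the left side is bounded uniformly in $t$ by a constant times the $L^2(\Omega;\mathfrak h)$ norm of $gU_R\psi$. By density we may replace $gU_R\psi$ by a scalar function times a fixed local vector $\varphi$. Now $T_x\varphi$ commutes with $B$ for all but finitely many $x$. At each of those sites the integral tends to zero by the Riemann–Lebesgue lemma. This proves Eq. (9).

Take $D\in\mathcal A_0$. The quantity $\langle\Xi',\Xi BD\rangle$ is constant in time, because right multiplication commutes with $H$. By Eq. (9), $\langle\Xi',B\,\Xi D\rangle$ therefore has the same limit at $t=-\infty$ and $t=+\infty$. Its derivative is $i\langle\Xi'(0,t),W^a\Xi(0,t)D\rangle$. Integrating over time and using Plancherel's theorem, we obtain

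$$
\int dE\,d\kappa\,d\kappa'\;g'(E,\kappa')^*g(E,\kappa)\,
\langle\psi(E,\kappa'),W^aU_R\psi(E,\kappa)D\rangle=0. \tag{10}
$$

Taking $g$ and $g'$ to be indicators of boxes shows that the matrix element vanishes almost everywhere.

We apply this to a countable dense set of rotations and a countable basis of $\mathcal A_0$. By Fubini's theorem there is a point $(E,\kappa_0)$ whose slice $\Omega_E=\{\kappa:(E,\kappa)\in\Omega\}$ has positive measure and such that, for almost every $\kappa\in\Omega_E$,

$$
\langle\psi(E,\kappa),W^aU_R\psi(E,\kappa_0)D\rangle=0\quad\text{for all }a,R,D. \tag{11}
$$

Let $q$ project onto the module generated by all the vectors $W^aU_R\psi(E,\kappa_0)$. This module is rotation invariant, and it is nonzero by Eq. (5). Equation (11) says that $q\psi(E,\kappa)=0$ for almost every $\kappa$. Hence

$$
\Psi(x)=\int_{\Omega_E}e^{ik\cdot x}\,T_x\psi(E,\kappa)\,d\kappa \tag{12}
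$$

is a solution obeying $q_x\Psi(x)=0$ at every site. Its restriction to the plane $x_1=0$ is nonzero and square summable, since Parseval's identity gives

$$
\sum_{x_1=0}\|\Psi(x)\|^2=(2\pi)^{d-1}|\Omega_E|. \tag{13}
$$

### C. Exclusion of bands for $d\ge2$

Let $q$ be the projection onto any rotation-invariant module in $\mathfrak h$. Let $\mathcal S$ be the space of solutions at energy $E$ with $q_x\Psi(x)=0$ for all $x$. It is invariant under right multiplication and under every $\mathcal T_y$. Let $\nu(L)$ be the dimension of the closure of its restriction to the ball $|x|\le L$. The Appendix proves that

$$
\nu(L)=O(L^{d-1})\ \text{ for }q=0,\qquad \nu(L)=o(L^{d-1})\ \text{ for }q\neq0. \tag{14}
$$

For a lower bound, consider a nonzero translation-invariant module $\mathcal Z\subset\ell^2(\mathbb Z^m;\mathfrak h)$, with projection $P$. The diagonal blocks $P(x,x)$ all have the same trace $\theta>0$. For a finite set $X$, the closure of the restriction of $\mathcal Z$ to $X$ is the support of $1_XP1_X$. Since $0\le1_XP1_X\le1$,

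$$
\dim\overline{\mathcal Z|_X}\ge\theta\,|X|. \tag{15}
$$

*Result 2.* Take $q$ from Section IV B. Let $\mathcal Z$ be the closure of the square-summable restrictions of members of $\mathcal S$ to the plane $x_1=0$. It is nonzero by Eq. (13). Equation (15) with $m=d-1$ gives $\nu(L)\ge\text{const}\cdot L^{d-1}$, which contradicts Eq. (14).

*Result 1.* If a fixed $E$ were an eigenvalue on a set of positive measure, some branch $E_n$ would equal $E$ on such a set. Integrating its Bloch waves would give a nonzero square-summable solution. Equation (15) with $m=d$ would then give $\nu(L)\ge\text{const}\cdot L^d$ for $q=0$, again contradicting Eq. (14).

*Result 3.* Let $e$ be locally Lipschitz on a connected open set. At a density point of $\Omega\cap\{E_n=e\}$ where $e$ is differentiable, Eq. (7) gives $\nabla e=v$. By result 2, $\nabla e$ thus vanishes at almost every $k$ at which $e(k)$ is an eigenvalue.

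If $e$ is analytic and those $k$ have positive measure, then $e$ is constant, which result 1 forbids. If $\mathcal E_n$ contained a ball, the Lipschitz function $E_n$ would have zero gradient almost everywhere in it and would also be constant. Each closed set $\mathcal E_n$ therefore has empty interior.

### D. The chain

Let $d=1$ with nearest-neighbour hopping. A shift of $k$ makes the hopping real. The reflection $\mathbf S_x\mapsto\mathbf S_{-x}$ gives a unitary $\mathcal P$ that commutes with rotations and satisfies $\mathcal PH(k)\mathcal P=H(-k)$.

Suppose that $H(k)$ has an eigenvalue $E$. Since the spin is half-odd-integer, there are two orthonormal eigenvectors $\psi^1,\psi^2$. If $k=0$ or $\pi$, we choose them with the same parity. Otherwise we add $\psi^3=\mathcal P\psi^1$ and $\psi^4=\mathcal P\psi^2$ at momentum $-k$.

Let $\Psi^i$ be the corresponding Bloch waves and $k_i$ their momenta. For $a,a'\in\mathcal A$ and $x\to\infty$, Eq. (3) gives

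$$
\langle\Psi^i(x)a,\Psi^j(x+m)a'\rangle=e^{i(k_j-k_i)x}\big[e^{ik_jm}\langle\psi^i,T_m\psi^j\rangle\,\tau(a^\dagger a')+o(1)\big]. \tag{16}
$$

In particular, the mean of $\|\sum_i\Psi^i(x)a_i\|^2$ over the positive half-line is $\sum_i\|a_i\|_{L^2}^2$.

Put $\Phi=B\Psi^1-\Psi^1B$ with $B=S_0^a$. This function solves the equation at every $x\neq0$. It tends to zero at infinity, because $\psi^1$ is a limit of local vectors. Consequently a relation $\sum_i\Psi^ia_i+\Phi b=0$ on $x\ge0$ forces all $a_i=0$.

Solutions on the half-line are determined by their data at $x=0,1$. These data lie in $\mathfrak h^2$, which has dimension 4. The Wronskian

$$
w(X,Y)=\langle X(x),Y(x+1)\rangle-\langle X(x+1),Y(x)\rangle \tag{17}
$$

is independent of $x\ge0$. On the data it is represented by the unitary $(Y_0,Y_1)\mapsto(Y_1,-Y_0)$. Thus, if $w$ vanishes between two modules, their dimensions add up to at most 4. Letting $x\to\infty$ shows that $w(\Psi^ia,\Phi b)=w(\Phi a,\Phi b)=0$.

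If $k\neq0,\pi$, the four Bloch waves generate a module of dimension 4, by D3. The module generated by $\Phi$ then has dimension zero.

If $k=0$ or $\pi$, equal parity gives $\langle\psi^i,T_1\psi^j\rangle=\langle T_1\psi^i,\psi^j\rangle$, so $w(\Psi^ia,\Psi^ja')=0$ by Eq. (16). The Wronskian then vanishes on the whole module generated by $\Psi^1,\Psi^2,\Phi$, whose dimension is therefore at most 2. By D3, this dimension is 2 plus that of the module generated by $\Phi$, so the latter is again zero.

Hence $\Phi=0$ for $x\ge0$, and likewise for $x\le0$. This means that $\psi^1$ commutes with every local spin, so $\psi^1=\chi\otimes1$ for some spinor $\chi$. But then $V_0\psi^1$ is nonzero and orthogonal to $\mathbb C^2\otimes1$, while the hopping term only multiplies $\psi^1$ by $\varepsilon_k$. So $\psi^1$ is not an eigenvector, and result 4 follows.

### E. The common spectrum

Norm continuity of $H(k)$ gives $\sigma(H(k))\subset\sigma(H)$. For the converse, take $E\in\sigma(H)$ and $\eta>0$. Consider the states whose electron and fluctuations all lie in a ball. They form a finite-dimensional rotation-invariant space. For a large ball, this space contains a multiplet $\Psi_m$, of some spin $s_0$, on whose span $\|(H-E)\Psi\|<\eta\|\Psi\|$.

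Choose a set $Y$ of $s+s_0$ sites whose first coordinates exceed all those in the ball. The operator $\prod_{y\in Y}S_y^+$ generates a multiplet $D_{m'}$ of spin $s+s_0$. Each $D_{m'}$ has zero partial trace over every site of $Y$. A Clebsch–Gordan combination $\Psi'$ of the products $\Psi_mD_{m'}$ has spin $s$. It obeys the same inequality, because the trace factorizes.

The map $\Psi\mapsto\sum_xe^{-ik\cdot x}T_{-x}\Psi(x)$ commutes with rotations and intertwines $H$ with $H(k)$. It preserves the norms of $\Psi'$ and $(H-E)\Psi'$. Indeed, different terms of the sum have their lexicographically last fluctuation at different sites, and are therefore orthogonal. Thus $E$ is in the spectrum of the sector $(k,s)$.

Finally, take $\Psi(x)=f(x)\,|{\uparrow}\rangle\otimes Q$, where $f$ has finite support and $Q$ projects the spins on that support onto $S^z=S$. On this state the exchange acts as $JS/2$. Choosing $f$ to approximate a plane wave completes the proof of result 5.

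These trial states have finitely many fluctuations. As the allowed number grows, the variance minimized in Ref. [6] can therefore be made arbitrarily small near *every* energy of $\sigma(H)$, in every sector. That criterion does not select a dispersion relation.

## V. SUMMARY AND CONCLUSIONS

The doublet and quadruplet bands of Ref. [6] do not exist as eigenstates of the full Hamiltonian. No band exists over any open set of momenta, however weak or strong the coupling. In the nearest-neighbour chain there is no eigenstate at any momentum.

For $d\ge2$ we have not excluded eigenstates on a meagre set of momenta. That set could have positive measure, but the group velocity would then vanish almost everywhere on it. Long-lived resonances are compatible with our results, and we have not estimated their widths. The results concern one electron and do not address the heavy Fermi liquid at finite density.

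## APPENDIX: DIMENSION OF THE SPACE OF CONSTRAINED SOLUTIONS

We prove Eq. (14). Let $F=\{\delta:h_\delta\ne0\}\cup\{0\}$, let $b$ be its diameter, and fix an integer $r\ge b$. Take $L$ large compared with $rb$.

Let $\mathcal X_0$ be the module of functions on the ball $|x|\le2L$ that satisfy $q_x\Psi(x)=0$ and obey the equation wherever $x+F$ lies in that ball. List the sites $y_1,y_2,\dots$ of the smaller ball $|x|\le L$ in order of nondecreasing length. Let $\mathcal X_i$ consist of the members of $\mathcal X_0$ that vanish at $y_1,\dots,y_i$. Repeated use of D2 gives

$$
\nu(L)\le\sum_i\mu(y_i),\qquad \mu(y_i)=\dim\overline{\{\Psi(y_i):\Psi\in\mathcal X_{i-1}\}}\le2. \tag{A1}
$$

To estimate $\mu(y)$ we may thus assume that $\Psi(z)=0$ whenever $|z|<|y|$.

Let $\delta_0$ maximize $y\cdot\delta$ over $F$, and put $\gamma(\delta)=y\cdot(\delta_0-\delta)\ge0$. Since $F=-F$ spans $\mathbb R^d$, all but finitely many $y$ satisfy $y\cdot\delta_0>b^3$. The exceptions contribute $O(1)$ to Eq. (A1), and we discard them.

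Suppose first that $\gamma(\delta)\ge b^2$ for every $\delta\neq\delta_0$. For each such $\delta$,

$$
|y+\delta-\delta_0|^2\le|y|^2-2\gamma(\delta)+b^2<|y|^2. \tag{A2}
$$

The equation at $y-\delta_0$ then reduces to $h_{\delta_0}\Psi(y)=0$, so $\mu(y)=0$.

For every other $y$ there is a $\delta_1\neq\delta_0$ with $\gamma(\delta_1)<b^2$. These sites lie within a fixed distance of finitely many hyperplanes. Their number is at most $CL^{d-1}$, with $C$ independent of $r$. This proves the first estimate in Eq. (14).

Now let $q\neq0$. Let $u$ be a primitive lattice vector parallel to $\delta_1-\delta_0$, so that $|u|\le b$ and $|y\cdot u|<b^2$. The line $\delta_0+\mathbb Zu$ does not contain $0$, since that would give $y\cdot\delta_0<b^3$. There are two cases.

**Case 1.** Some $\delta\in F$ off this line has $\gamma(\delta)<(r+2)^2b^2$. Then $y$ has bounded scalar products with two independent vectors taken from a finite set. There are at most $C_rL^{d-2}$ such sites.

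**Case 2.** Every $\delta\in F$ off the line has $\gamma(\delta)\ge(r+2)^2b^2$. For these $\delta$ and for $|j|\le r$,

$$
|y+ju+\delta-\delta_0|^2-|y|^2\le\big[2r-2(r+2)^2+(r+1)^2\big]b^2<0. \tag{A3}
$$

In the equation at $y-\delta_0+ju$, all terms off the line therefore vanish. This includes the term $\delta=0$, which carries the exchange and the energy. What remains is

$$
\sum_i h_{\delta_0+iu}\,\Psi\big(y+(j+i)u\big)=0,\qquad|j|\le r. \tag{A4}
$$

This recurrence has constant scalar coefficients, at least two of them nonzero. Its order $p$ satisfies $1\le p\le b$, and it can be solved in both directions. The vectors $\Phi_l=T_{-y}\Psi(y+lu)$, for $0\le l\le r$, obey it and also satisfy $q_{lu}\Phi_l=0$.

Let $\mathcal K_r\subset\mathfrak h^p$ be the module of initial data whose continuation by the recurrence satisfies $q_{lu}\Phi_l=0$ for $0\le l\le r$. By D2, $\mu(y)\le\dim\mathcal K_r$.

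The modules $\mathcal K_r$ decrease with $r$, and we claim that their intersection is zero. For data in the intersection, every $\Phi_l$ lies in the complex linear span of the $p$ initial vectors. Equation (4) holds uniformly on the unit sphere of this finite-dimensional space. For all large $l$, therefore,

$$
0=\langle\Phi_l,q_{lu}\Phi_l\rangle\ge\tfrac c2\,\|\Phi_l\|^2. \tag{A5}
$$

Running the recurrence backwards shows that the initial data vanish. By D1, $\dim\mathcal K_r\to0$.

Only finitely many pairs $(\delta_0,u)$ occur. Hence there is a sequence $\epsilon_r\to0$ such that $\mu(y)\le\epsilon_r$ for every site in Case 2. Collecting the contributions to Eq. (A1),

$$
\nu(L)\le C\epsilon_rL^{d-1}+2C_rL^{d-2}+O(1). \tag{A6}
$$

We divide by $L^{d-1}$, let $L\to\infty$, and then let $r\to\infty$. This proves the second estimate in Eq. (14).
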